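\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{idea}[equation]{Idea of proof}
\newtheorem*{credits}{Credits}
\newtheorem*{readernote}{Note to the reader}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\gen}[1]{\langle #1\rangle}
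\newcommand{\cl}{\overline}
\newcommand{\why}[1]{\big[\text{#1}\big]\quad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}

\title{Sharp rates of double recurrence in quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tserunyan proved that $\e$-mixing implies $3\sqrt{\e}$-double recurrence, so that $D$-quasirandom compact groups are $3D^{-1/4}$-doubly recurrent. We improve the error to $CD^{-1/2}$ for all connected compact groups and all alternating groups, and to $q^{C}D^{-1/2}$ for all finite simple groups of Lie type over $\F_q$, where $C$ is an absolute constant. The exponent $1/2$ is optimal. Moreover, a power of $q$ is necessary: there are symplectic groups whose error is at least a constant times $q^{1/2}D^{-1/2}$. In particular, $\e$-mixing does not imply $O(\e)$-double recurrence.
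\end{abstract}

\maketitle
\tableofcontents

\begin{readernote}
The results are collected in Theorem \ref{main}. Sections \ref{sec:conn} and \ref{sec:finite} both rest on Section \ref{sec:red}, but not on each other. The lower bounds of Section \ref{sec:lower} can be read directly after Section \ref{sec:overview}.
\end{readernote}

\section{Overview of quasirandomness and double recurrence}\label{sec:overview}

\subsection{Quasirandom groups}

Throughout, $G$ is a nontrivial compact Hausdorff group, possibly finite, and $\E$ is the average with respect to the normalized Haar (or counting) measure. The letters $C,c$ denote positive absolute constants, which may change from line to line. We let $D=D(G)$ be the least dimension of a nontrivial irreducible representation of $G$. Thus $D$ is the largest number for which $G$ is \emph{$D$-quasirandom} in the sense of Gowers \cite{Gow}.

An irreducible representation $\rho$ has dimension $d_\rho$ and character $\chi_\rho$. In any unitary representation, $P_\rho$ is the projection onto the $\rho$-isotypic part, and $P_1$ is the projection onto the invariant vectors. The group acts on $L^2(G)$ by the right translations $R_g$. For a vector $\xi$ we put $\gamma_\xi(g):=\gen{g\xi,\xi}$, so that
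\begin{equation}\label{eq:proj}
\|P_\rho\xi\|^2=d_\rho\,\E\,\cl{\chi_\rho}\,\gamma_\xi .
\end{equation}
The first inequality below is a standard consequence of Schur orthogonality (see the proof of \cite[Corollary 3]{Aus}), and the second is its dual.

\begin{lemma}[Schur]\label{schur}
Let $u,v$ lie in a unitary representation all of whose irreducible constituents have dimension at least $d$, and let $b\in L^2(G)$. Then
\[
\E_g|\gen{gu,v}|^2\le d^{-1}\|u\|^2\|v\|^2
\quad\text{and}\quad
\|\E_g\, b(g)\,gu\|^2\le d^{-1}\|b\|_2^2\|u\|^2 .
\]
\end{lemma}

\subsection{The error of double recurrence}

\begin{defn}
Let $\delta(G)$ be the supremum of
\[
\E_g\Big|\E_x f_1(x)f_2(g^{-1}x)f_3(g^{-1}xg)-(\E f_2)\,\E_{x,h}f_1(x)f_3(h^{-1}xh)\Big|
\]
over all measurable $f_1,f_2,f_3:G\to\mathbb C$ bounded by $1$. In the terminology of \cite{Tse}, $G$ is \emph{$\e$-doubly recurrent} if and only if $\delta(G)\le\e$.
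\end{defn}

Bergelson and Tao \cite{BT} showed that $\delta(G)\to0$ as $D\to\infty$ for finite groups, and Austin \cite{Aus} obtained $\delta(G)\le4D^{-1/8}$. Tserunyan \cite{Tse} proved that $\e$-mixing probability groups are $3\sqrt\e$-doubly recurrent. Since $G$ is $D^{-1/2}$-mixing, this gives $\delta(G)\le3D^{-1/4}$, which to our knowledge is the best bound so far. Zorin-Kranich \cite{ZK} treated corners of all dimensions, and his estimate for two commuting actions also has the error term $D^{-1/4}$.

The natural question is whether double recurrence holds at the same rate $D^{-1/2}$ as mixing. We show that it does for large classes of groups, but not for all.

\begin{theorem}\label{main}
Let $G$ be a compact group and $D=D(G)$.
\begin{enumerate}[\upshape(a)]
\item If $G$ is connected, or is an alternating group, then $\delta(G)\le CD^{-1/2}$.
\item If $G$ is a finite simple group of Lie type over $\F_q$, then $\delta(G)\le q^CD^{-1/2}$.
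\item For every $G$, we have $cD^{-1/2}-D^{-1}\le\delta(G)\le D^{-1/4}+3D^{-1/2}$.
\item If $q$ is a large power of $2$ and $G=\Sp_{6q}(q)$, then $\delta(G)\ge c\,q^{1/2}D^{-1/2}$. For these groups, $q$ has order $\log D/\log\log D$.
\end{enumerate}
\end{theorem}

So, as $D\to\infty$, the error has order exactly $D^{-1/2}$ for connected groups, for alternating groups, and for simple groups of Lie type over fields of bounded size. For simple groups of Lie rank $r$, part (b) gives $D^{-1/2+O(1/r)}$ uniformly in $q$. By (d), the $3\sqrt\e$ in Tserunyan's theorem cannot be replaced by $C\e$.

\begin{remark}
We do not improve the exponent $1/4$ for arbitrary compact groups: there, (c) only improves the leading constant. In particular, (b) says nothing new in small rank, for instance for $\mathrm{PSL}_2(q)$. We leave open whether $\delta(G)\le D^{-1/2+o(1)}$ for all $G$.
\end{remark}

\section{Reduction to tensor products}\label{sec:red}

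\begin{credits}
The Cauchy--Schwarz step below is the van der Corput argument of \cite{Tse}, whose quantitative form is due to Austin. Unlike there, we keep track of the contribution of each representation. Treating low-dimensional representations separately is a known method for the equation $xy=z$; see Eberhard \cite{Ebe} and Ellis, Kindler, Lifshitz and Minzer \cite{EKLM}.
\end{credits}

\subsection{The van der Corput step}

Call a bounded function on $G$ \emph{balanced} if it has mean zero and $L^2$-norm at most $1$. Given a measurable $f$ with $|f|\le1$, put $b_z(g):=f(g^{-1}zg)$ and
\[
Q(\phi,\psi):=\E_{z,a}\big|\E_g\,b_z(g)\,\phi(ag)\,\psi(azg)\big|^2 .
\]
Note that $Q^{1/2}$ is a seminorm in each of $\phi$ and $\psi$. Let $Q(G)$ be the supremum of $Q(\phi,\psi)$ over all such $f$ and all balanced $\phi,\psi$.

\begin{lemma}\label{vdc}
$\delta(G)\le 2D^{-1/2}+Q(G)^{1/2}$.
\end{lemma}
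\begin{proof}
Replace the absolute value in the definition of $\delta(G)$ by a factor $f_0(g)$ with $|f_0|\le1$, and write each of $f_0,f_2$ as a constant plus a balanced function. By Lemma \ref{schur} for the conjugation action, the constant part of $f_2$ contributes at most $D^{-1/2}$. So let $f_2$ be balanced; then the subtracted term vanishes. After the substitution $y=g^{-1}x$, the constant part of $f_0$ contributes at most
\[
\big|\E_y f_2(y)\,\E_xf_1(x)f_3(yxy^{-1})\big|\le D^{-1/2},
\]
by the same lemma. Finally, let $\phi$ be the balanced part of $f_0$, and put $\psi(y):=f_2(y^{-1})$ and $f(y):=f_3(y^{-1})$. Replacing $x$ by $x^{-1}$ and removing $f_1$ by Cauchy--Schwarz, we bound the square of the remaining term by
\[
\E_x\big|\E_g\,\phi(g)\psi(xg)f(g^{-1}xg)\big|^2 .
\]
The substitution $(x,g)\mapsto(aza^{-1},ag)$, averaged over $a$, turns this into $Q(\phi,\psi)$.
\end{proof}

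\subsection{Weights of representations}

By the Peter--Weyl theorem and the singular value decomposition, a balanced function has an \emph{expansion}
\begin{equation}\label{eq:svd}
\phi(a)=\sum_j\sqrt{t_jd_{\pi_j}}\,\gen{\pi_j(a)u_j,v_j},\qquad t_j>0,\quad\sum_jt_j\le1 .
\end{equation}
Here the $\pi_j$ are nontrivial and irreducible, the $u_j$ belonging to any one representation are orthonormal, and so are the $v_j$. Define the \emph{weights}
\[
w_\rho(\phi):=\sum_{j,l}t_jt_l\,\|P_\rho(v_j\otimes\cl{v_l})\|^2 .
\]
Clearly $\sum_\rho w_\rho(\phi)\le1$. Also, $w_1(\phi)\le D^{-1}$ by \eqref{eq:proj} and Lemma \ref{schur}.

\begin{prop}\label{weights}
For balanced $\phi$ and $\psi$,
\[
Q(\phi,\psi)\le\sum_\rho d_\rho^{-1/2}\sqrt{w_\rho(\phi)\,w_\rho(\psi)} .
\]
\end{prop}
\begin{proof}
Put $\phi_{g,h}(a):=\phi(ag)\cl{\phi(ah)}$. On $L^2(G)$ we have $P_\rho F(a)=d_\rho\E_s\cl{\chi_\rho(s)}F(sa)$, and Schur orthogonality gives $\E_g\phi(sg)\cl{\phi(g)}=\sum_jt_j\gamma_{v_j}(s)$. Hence, by \eqref{eq:proj},
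\[
\E_{g,h}\|P_\rho\phi_{g,h}\|_2^2=d_\rho\,\E\,\cl{\chi_\rho}\,\Big|\sum_jt_j\gamma_{v_j}\Big|^2=w_\rho(\phi).
\]
Expanding the square in the definition of $Q$, we get
\begin{align*}
Q(\phi,\psi)&=\E_{g,h}\E_z\,b_z(g)\cl{b_z(h)}\,\gen{R_z\psi_{g,h},\phi_{h,g}}\\
\why{Lemma \ref{schur}}&\le\sum_\rho d_\rho^{-1/2}\,\E_{g,h}\|P_\rho\psi_{g,h}\|_2\|P_\rho\phi_{h,g}\|_2\\
\why{Cauchy--Schwarz}&\le\sum_\rho d_\rho^{-1/2}\sqrt{w_\rho(\phi)\,w_\rho(\psi)}.\qedhere
\end{align*}
\end{proof}

In particular $Q(G)\le D^{-1}+D^{-1/2}$, which gives the upper bound in Theorem \ref{main}(c). To go further, we need to bound the weights.

\begin{lemma}\label{triple}
If $\xi$ lies in a unitary representation containing $\rho$ with multiplicity $m$, then
\[
\|P_\rho\xi\|^2\le m\,\min\big\{d_\rho\|\gamma_\xi\|_1,\ d_\rho^{1/2}\|\gamma_\xi\|_2\big\}.
\]
\end{lemma}
\begin{proof}
Write $P_\rho\xi=(\xi_1,\dots,\xi_m)$ with each $\xi_i$ in the space of $\rho$. For a unit vector $w$ of that space, $\sum_i|\gen{\xi_i,w}|^2=d_\rho\E\,\gamma_\xi\cl{\gamma_w}$. Take $w$ parallel to the longest $\xi_i$, and use $|\gamma_w|\le1$ and $\|\gamma_w\|_2=d_\rho^{-1/2}$.
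\end{proof}

For unit vectors $v,v'$ in irreducible representations $\pi,\pi'$, put
\[
\kappa(v,v'):=\sum_\rho d_\rho^{-1/2}\|P_\rho(v\otimes\cl{v'})\|^2 .
\]

\begin{cor}\label{kappa}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $\kappa(v_j,v_l)\le\e$ for all $j,l$, both in the expansion of $\phi$ and in that of $\psi$, then $Q(\phi,\psi)\le\e$.
\item If $\pi\otimes\cl{\pi'}$ is a sum of $M$ irreducibles, then $\kappa(v,v')\le M\|\gamma_v\|_4\|\gamma_{v'}\|_4$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Cauchy--Schwarz to Proposition \ref{weights} for (a), and to the second bound of Lemma \ref{triple} for (b).
\end{proof}

\section{Connected groups}\label{sec:conn}

\begin{theorem}\label{connected}
If $G$ is connected, then $Q(G)\le C/D$, and hence $\delta(G)\le CD^{-1/2}$.
\end{theorem}

\subsection{Fourth moments of matrix coefficients}

As in \cite{EKLM}, we obtain moment bounds from curvature. Give a compact connected semisimple Lie group the metric defined by minus the Killing form; its Ricci curvature is then $1/4$. By the Bakry--\'Emery criterion \cite{BE} and Gross's theorem \cite{Gro}, the heat operator $e^{t\Delta}$ is a contraction from $L^2$ to $L^4$ when $e^{t/2}\ge3$. So every linear combination $F$ of matrix coefficients of an irreducible $\pi$ satisfies
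\begin{equation}\label{eq:hyper}
\|F\|_4\le9^{\operatorname{cas}(\pi)}\|F\|_2,
\end{equation}
where $\operatorname{cas}(\pi)$ is the Casimir eigenvalue.

\begin{lemma}\label{lie}
A simply connected compact simple Lie group $H$ has at most $C$ irreducible representations of dimension at most $(\dim H)^5$, and their Casimir eigenvalues are at most $C$.
\end{lemma}
\begin{proof}
Each $H$ has finitely many such representations, so we may assume that $H$ is classical of large rank $r$. Consider a representation of dimension at most $r^{11}$ with highest weight $\lambda=\sum a_i\varpi_i$, in the usual numbering, and suppose that $a_i>0$.

The Weyl orbit of $\lambda$ is at least as large as that of $\varpi_i$. The latter has size $\binom{r+1}{i}$ in type $A$, and size $2^i\binom ri$ or $2^{r-1}$ in the other types. Hence $i\le C$ or, in type $A$, $r+1-i\le C$. Next, take a chain of $m=\lfloor r/2\rfloor$ simple roots starting at the $i$th one. Its initial segments contribute at least $\prod_{j\le m}(1+a_i/j)=\binom{m+a_i}{m}$ to Weyl's dimension formula, all of whose factors are at least $1$. Hence $a_i\le C$.

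This leaves boundedly many $\lambda$, each occurring in a tensor product of boundedly many copies of the natural representation and its dual. These two have Casimir eigenvalue at most $1$. By the triangle inequality, constituents of a $k$-fold product have Casimir eigenvalue at most $k^2$.
\end{proof}

\subsection{Proof of Theorem \ref{connected}}

We may assume that $D\ge2$. By Corollary \ref{kappa}(a), it suffices to prove $\kappa(v,v')\le C/D$ for unit vectors in nontrivial irreducibles $\pi,\pi'$. By symmetry, let $d_\pi\ge d_{\pi'}$.

The image of $G$ under $\pi\oplus\pi'$ is a connected compact Lie group with no nontrivial one-dimensional representations, so it is semisimple. We work on its universal cover $H_1\times\dots\times H_\ell$, where the $H_i$ are simple. The adjoint representation of $H_i$ is a representation of $G$, so $\dim H_i\ge D$. It follows that every nontrivial representation of $H_i$ has dimension at least $(\dim H_i)^{1/2}\ge D^{1/2}$.

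\smallskip\noindent\emph{Case 1: $d_\pi\le D^5$.} Each of $\pi,\pi'$ is a tensor product of at most ten nontrivial representations of the factors, and Lemma \ref{lie} applies to all of these. Casimir eigenvalues add over the factors, so the constant in \eqref{eq:hyper} is bounded for $\pi$ and $\pi'$. Thus $\|\gamma_v\|_4\|\gamma_{v'}\|_4\le C/D$. Moreover, the number of irreducible summands of $\pi\otimes\cl{\pi'}$ is at most $\|\chi_\pi\chi_{\pi'}\|_2^2\le\|\chi_\pi\|_4^2\|\chi_{\pi'}\|_4^2\le C$. Now apply Corollary \ref{kappa}(b).

\smallskip\noindent\emph{Case 2: $d_\pi>D^5$.} The $\rho$ with $d_\rho>D^2$ contribute at most $1/D$ to $\kappa(v,v')$. Any other $\rho$ is nontrivial on at most four factors, so Lemma \ref{lie} leaves at most $C\ell^4$ of them. By \eqref{eq:proj}, each contributes at most $d_\rho^{1/2}\|\chi_\rho\|_2\|\gamma_v\|_2\le Dd_\pi^{-1/2}$. Every factor acts nontrivially in $\pi$ or in $\pi'$, so $2^\ell\le d_\pi^2$. The total contribution of these $\rho$ is therefore at most
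\[
CDd_\pi^{-1/2}(\log d_\pi)^4\le CDd_\pi^{-2/5}\le C/D .
\]
This completes the proof. \qed

\section{Finite simple groups}\label{sec:finite}

In this section, $A\lesssim B$ means $A\le CB$ for alternating groups, and $A\le q^CB$ for groups of Lie type over $\F_q$.

\begin{theorem}\label{finite}
If $G$ is an alternating group or a finite simple group of Lie type, then $\delta(G)\lesssim D^{-1/2}$.
\end{theorem}

\begin{idea}
Proposition \ref{weights} alone does not suffice here. In a permutation representation $\ell^2(X)$, the product vector $\delta_x\otimes\delta_x$ generates a representation of dimension at most $|X|$, so $\kappa$ can be as large as $|X|^{-1/2}$. We show that such ``diagonals'' account for all low-dimensional parts of $\ell^2(X)\otimes\ell^2(X)$. In the definition of $Q$, one of the two factors is moved by a random element $z$. This makes a diagonal almost orthogonal to all diagonals, except along a few product vectors, which we estimate one at a time.
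\end{idea}

\subsection{Small and large representations}

Since $\delta(G)\le2$, the theorem is trivial when the degree or the rank is bounded, as then $D\le|G|\lesssim1$. So we assume that the degree or rank is large. We work with the following groups $G$, each with a $G$-set $X$ and a \emph{basic representation} $\Theta$.

\smallskip\noindent\emph{Permutation cases.} Here $\Theta=\ell^2(X)$, and $G$ is one of:
\begin{itemize}
\item $A_n$, with $X=\{1,\dots,n\}$;
\item $\SL(V)$, with $X=V$;
\item $\Omega(V)$, with $X=V$, where $V$ has a quadratic form $\qf$ with nondegenerate polar form $B$;
\item $\Sp_{2r}(q)$ for even $q$, realized as the stabilizer in $\Omega(V)$ of a nonsingular vector $v_0$, with $X=V$ of dimension $2r+2$.
\end{itemize}

\noindent\emph{Weil cases.} Here $G=\SU(V)$, or $G=\Sp(V)$ with $q$ odd, and $X=V$. We take for $\Theta$ the reducible Weil representation in the first case, and the sum of the two reducible Weil representations in the second \cite{Ger}.

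\smallskip
Call a nontrivial irreducible representation \emph{small} if it occurs in $\Theta$, and \emph{large} otherwise. We use the following known results on low-dimensional representations.

\begin{fact}\label{gap}
For the groups above:
\begin{enumerate}[\upshape(i)]
\item $\dim\Theta\lesssim D$, and some small representation is trivial on the center;
\item every large representation has dimension $\gtrsim D^2$;
\item every irreducible representation of dimension at most $D^3$ occurs in $\Theta^{\otimes k}$ for some $k\le C$.
\end{enumerate}
\end{fact}

For $A_n$, see \cite{Ras}. For the classical groups, (i) follows from \cite{TZ}, and (iii) from the bounds on degree in terms of level in \cite{GLT1,GLT2}. Part (ii) is contained in \cite{TZ} for $\SL(V)$ and the Weil cases, in \cite{Ngu} and \cite[\S5]{LOST} for $\Omega(V)$, and in \cite{GT} for $\Sp_{2r}(q)$ with $q$ even.

In the last case, the sources use the characters $q^{d(g)}$ and $(-q)^{d(g)}$, where $d(g)$ is the dimension of the fixed space of $g$ on $v_0^\perp/\F_qv_0$. Their sum has the same constituents as our $\Theta$. Indeed, the fixed space on $v_0^\perp$ has dimension $d(g)+1$, and that on $V$ has even dimension, so
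\[
\chi_\Theta(g)=\tfrac12(q^2+q)\,q^{d(g)}+\tfrac12(q^2-q)(-q)^{d(g)}.
\]

Lifting functions shows that $\delta(G/Z(G))\le\delta(G)$, and $D(G/Z(G))\lesssim D$ by (i). So Theorem \ref{finite} will follow from Lemma \ref{vdc} once we prove $Q(G)\lesssim1/D$ for the listed groups.

We record two consequences of Fact \ref{gap}. First, there are $\lesssim1$ small representations. Second,
\begin{equation}\label{eq:mult}
\text{if $d_\pi,d_{\pi'}\le D^3$, then $\pi\otimes\pi'$ is a sum of $\lesssim1$ irreducibles.}
\end{equation}
To see this, note that $|\chi_\Theta(g)|$ is at most twice the number of fixed points of $g$ in $X$. For bounded $k$, the group has $\lesssim1$ orbits on $X^{k}$ (by Witt's theorem in the classical cases). Hence $\E|\chi_\Theta|^k\lesssim1$, and (iii) gives \eqref{eq:mult}.

\begin{lemma}\label{reduce}
It suffices to prove $Q(\phi,\psi)\lesssim1/D$ when each of $\phi,\psi$ has a single small representation in its expansion.
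\end{lemma}
\begin{proof}
Let $\rho$ be small, and let $v,v'$ be unit vectors in large $\pi,\pi'$. By Lemma \ref{triple},
\[
\|P_\rho(v\otimes\cl{v'})\|^2\le m\,d_\rho\,(d_\pi d_{\pi'})^{-1/2},
\]
where $m$ is the multiplicity of $\rho$ in $\pi\otimes\cl{\pi'}$. If $d_\pi,d_{\pi'}\le D^3$, this is $\lesssim1/D$ by \eqref{eq:mult}. Otherwise, say $d_\pi\ge\max\{d_{\pi'},D^3\}$. Since $m$ is also the multiplicity of $\pi$ in $\rho\otimes\pi'$, we have $m\le d_\rho d_{\pi'}/d_\pi$, and the bound is at most $d_\rho^2/d_\pi\lesssim1/D$.

Thus, if only large representations occur in $\phi$, then $w_\rho(\phi)\lesssim1/D$ for all small $\rho$. In Proposition \ref{weights}, the trivial, the small and the large $\rho$ then each contribute $\lesssim1/D$, for any balanced $\psi$. The same holds with $\phi$ and $\psi$ exchanged. The triangle inequality for $Q^{1/2}$ finishes the proof.
\end{proof}

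\subsection{The Weil cases}

Let $W$ be a reducible Weil representation, so that $W\otimes\cl W\cong\ell^2(V)$. Every constituent of $\ell^2(V)$ has a nonzero vector fixed by the stabilizer of some point of $V$. That stabilizer contains the group $G'$ of the same type on a nondegenerate subspace of codimension $2$. On the other hand, $\Theta$ restricts to a sum of Weil representations of $G'$, which have no invariant vectors. So all nontrivial constituents of $W\otimes\cl W$ are large.

For a unit vector $v$ in a small representation, Lemma \ref{schur} applied to $v\otimes\cl v$ now gives
\[
\|\gamma_v\|_4^4=\|\gamma_{v\otimes\cl v}\|_2^2\lesssim(\E|\gamma_v|^2)^2+D^{-2}\lesssim D^{-2}.
\]
By Corollary \ref{kappa}, \eqref{eq:mult} and Lemma \ref{reduce}, we conclude that $Q(G)\lesssim1/D$.

\subsection{Diagonals}

From now on we are in a permutation case. Put $\Hil:=\ell^2(X)$, with the counting inner product, and let $\Hil_0$ be the orthogonal complement of the invariant vectors. On $\Hil\otimes\Hil=\ell^2(X^2)$, let $P_0$ be the projection onto $\Hil_0\otimes\Hil_0$, and let $P_*$ be the sum of the $P_\rho$ over the trivial and the small $\rho$.

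In the classical cases, fix a nontrivial additive character $e$ of $\F_q$. Put $F:=\F_qv_0$ in the symplectic case, and $F:=0$ otherwise. For $\SL(V)$ we set $\qf=0$ and $B=0$. In the other two cases we identify $V^*$ with $V$ by means of $B$.

\begin{defn}
For $A_n$, the only \emph{standard basis} of $\Hil$ is $(\delta_i)_{i\in X}$. In the classical cases, the standard bases are
\[
(\delta_{\lambda i+f})_{i\in V}
\quad\text{and}\quad
\Big(x\mapsto|V|^{-1/2}e\big(a\qf(x)+\lambda\, i(x)+B(f,x)\big)\Big)_{i\in V^*},
\]
for $\lambda\in\F_q^\times$, $a\in\F_q$ and $f\in F$. A \emph{diagonal} is a subspace $\Delta=\operatorname{span}\{\alpha_i\otimes\beta_i:i\in I\}$, where $(\alpha_i)$ and $(\beta_i)$ are standard bases with the same index set $I$. We write $P_\Delta$ for the orthogonal projection onto $\Delta$.
\end{defn}

There are $\lesssim1$ diagonals. Standard bases are orthonormal and satisfy $g\alpha_i=\alpha_{gi}$, so diagonals are $G$-invariant. The next lemma is close in spirit to the normal form for tripartite stabilizer states \cite{BFG}, and to the description of low-rank subrepresentations in \cite{MG}.

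\begin{lemma}[Diagonals detect small constituents]\label{span}
For all $\xi\in\Hil_0\otimes\Hil_0$,
\[
\|P_*\xi\|^2\lesssim\sum_\Delta\|P_\Delta\xi\|^2 .
\]
\end{lemma}
\begin{proof}
The positive operator $\sum_\Delta P_0P_\Delta P_0$ commutes with $G$. By Frobenius reciprocity, each of its eigenspaces in the range of $P_*P_0$ contains a unit vector fixed by the stabilizer $K$ of some $p\in X$. It therefore suffices to show that a $K$-fixed unit vector $\xi\in\Hil_0\otimes\Hil_0$ satisfies $\|P_\Delta\xi\|\gtrsim1$ for some $\Delta$.

Since $K$ has $\lesssim1$ orbits on $X^2$, some orbit $O$ satisfies $|\gen{\xi,1_O}|\gtrsim|O|^{1/2}$. Call a function on $X^2$ \emph{good} if it lies in a diagonal or is orthogonal to $\Hil_0\otimes\Hil_0$. We will write $1_O$ as a combination of good functions of norm $\lesssim|O|^{1/2}$, with coefficients whose absolute values sum to $\lesssim1$. One of these functions then has normalized inner product $\gtrsim1$ with $\xi$, as required.

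For $A_n$, use the indicators of $X^2$, $\{p\}\times X$, $X\times\{p\}$, $\{x=x'\}$ and $\{(p,p)\}$.

In the classical cases, put $U:=\F_qp+F$. By Witt's theorem, which applies to $\Omega(V)$ because $\dim V$ is large, the orbit of $(x,x')$ is determined by two kinds of data. These are the linear relations $\lambda x+\lambda'x'=y$ with $y\in U$ that it satisfies, and the values of $\qf(x)$, $\qf(x')$, $B(x,x')$, $B(x,\cdot)|_U$ and $B(x',\cdot)|_U$. If $(x,x')$ has rank $k$ modulo $U$, then $|O|\gtrsim|V|^k$, since each free vector is subject to boundedly many linear equations and at most one quadratic equation. Apply inclusion--exclusion to the relations, and Fourier expansion to the values. This writes $1_O$, with coefficients as required, in terms of the functions
\[
\Gamma(x,x')=1_A(x,x')\,e\big(a\qf(x)+a'\qf(x')+bB(x,x')+B(x,y)+B(x',y')\big).
\]
Here $a,a',b\in\F_q$, $y,y'\in U$ and $|A|\le|V|^k$. The set $A$ is a point of $U^2$, the solution set of one relation, or $V^2$.

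It remains to check that $\Gamma$ is good. For $\lambda\ne0$ and $f,f'\in F$, every function
\begin{equation}\label{eq:mom}
e\big(a\qf(x)+a'\qf(x')+B(x,f)+B(x',f')\big)\,h(x+\lambda x')
\end{equation}
lies in a diagonal, by Fourier expansion of $h$. We also have the identity
\begin{equation}\label{eq:polar}
\lambda B(x,x')=\qf(x+\lambda x')-\qf(x)-\lambda^2\qf(x').
\end{equation}

\smallskip\noindent\emph{Case 1: $x$ or $x'$ is constant on $A$.} Then $\Gamma$ is a product vector. Up to a scalar, each factor is either $G$-invariant or the member of a standard basis indexed by $p$. So $\Gamma$ is good.

\smallskip\noindent\emph{Case 2: $A=\{x+\lambda x'=y''\}$ with $\lambda\ne0$.} If $y''\in F$, then all functions supported on $A$ lie in a diagonal. Otherwise $U=\F_qy''+F$. On $A$, we can substitute $x+\lambda x'$ for $y''$ in the linear terms and then apply \eqref{eq:polar}. This brings $\Gamma$ to the form \eqref{eq:mom}.

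\smallskip\noindent\emph{Case 3: $A=V^2$.} For $\SL(V)$, the function $\Gamma$ is constant. Otherwise, write $y=\mu p+f$ and $y'=\mu'p+f'$ with $f,f'\in F$. If $\mu,\mu'$ are both nonzero, or both zero, then \eqref{eq:polar} with $\lambda=\mu'/\mu$, respectively $\lambda=1$, gives the form \eqref{eq:mom}. If, say, only $\mu'$ is zero, then $\Gamma=h(x)\,e\big(a'\qf(x')+B(x',bx+f')\big)$ for some $h$. This lies in a diagonal with $\alpha_i=\delta_i$ when $b\ne0$, and has an invariant second factor when $b=0$.
\end{proof}

\begin{lemma}[Moving one factor]\label{twist}
Let $u,u'\in\Hil_0$ be unit vectors, and put $\zeta_z:=\E_g\,b_z(g)\,gu\otimes gu'$, where $|b_z|\le1$. Then
\[
\|\zeta_z\|^2\le2/D\quad\text{and}\quad\E_z\|P_*(1\otimes z)\zeta_z\|^2\lesssim D^{-2}.
\]
\end{lemma}
\begin{proof}
We have $\|P_1(u\otimes u')\|^2=\E\gamma_u\gamma_{u'}\le1/D$. So Lemma \ref{schur} and Fact \ref{gap}(ii) give
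\begin{equation}\label{eq:zeta}
\|\zeta_z\|^2\le2/D,\qquad\|(1-P_*)\zeta_z\|^2\lesssim D^{-2}.
\end{equation}
Moreover, for all unit vectors $\alpha,\beta\in\Hil$,
\begin{equation}\label{eq:entry}
|\gen{\zeta_z,\alpha\otimes\beta}|\le\E_g|\gen{gu,\alpha}|\,|\gen{gu',\beta}|\le1/D .
\end{equation}
By Lemma \ref{span}, it suffices to fix a diagonal, spanned by $(\alpha_i\otimes\beta_i)_{i\in I}$, and to prove
\begin{equation}\label{eq:goal}
\E_z\sum_{i\in I}|\gen{\zeta_z,\alpha_i\otimes\beta_{z^{-1}i}}|^2\lesssim D^{-2}.
\end{equation}

Let $I_z$ be the set of fixed points of $z$ in the case of $A_n$, and otherwise put
\[
I_z:=\{i\in I:z^{-1}i\in\F_qi+F\}.
\]
This set contains the $G$-fixed indices, of which there are $\lesssim1$. Every other orbit has at least $D$ elements, and $|I|\lesssim D$. Hence $\E_z|I_z|\lesssim1$, and by \eqref{eq:entry} the indices in $I_z$ contribute $\lesssim D^{-2}$ to \eqref{eq:goal}.

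For the other indices, consider a unit vector $\sigma=\sum_{i\notin I_z}y_i\,\alpha_i\otimes\beta_{z^{-1}i}$. For $i\notin I_z$, we have $\|P_1\alpha_i\|^2=\|P_1\beta_{z^{-1}i}\|^2=1/|Gi|\le1/D$. It follows that $\|(1-P_0)\sigma\|^2\le2/D$. We claim that every diagonal $\Delta'=\operatorname{span}\{\alpha_j'\otimes\beta_j'\}$ satisfies
\begin{equation}\label{eq:claim}
\|P_{\Delta'}\sigma\|^2\le(1+|I_z|)/|X| .
\end{equation}
To prove this, we bound the norm of the matrix
\[
S(i,j):=\gen{\alpha_i,\alpha_j'}\gen{\beta_{z^{-1}i},\beta_j'},\qquad i\notin I_z .
\]
For $A_n$ it is zero. In the classical cases, the matrix of inner products between two standard bases is of one of two kinds:
\begin{itemize}
\item the permutation matrix of a map $i\mapsto\mu i+f$, with $\mu\in\F_q^\times$ and $f\in F$;
\item the matrix $|V|^{-1/2}e\big(s\,(i,j)\big)$, up to unimodular row and column factors, where $s\in\F_q^\times$ and $(\cdot,\cdot)$ is the nondegenerate pairing of the two index sets.
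\end{itemize}
This is immediate except for two bases with different coefficients of $\qf$, where it follows by completing the square. If both factors of $S$ are of the first kind, then $S=0$ by the definition of $I_z$. If exactly one is, then $\|S\|\le|V|^{-1/2}$. If neither is, then up to unimodular row and column factors, $S$ is a submatrix of $|V|^{-1}e\big(((s+tz^{-1})i,j)\big)$ with $s,t\ne0$. The latter has squared norm $|\ker(s+tz^{-1})|/|V|\le|I_z|/|V|$. This proves \eqref{eq:claim}.

Since $|X|\ge D$, Lemma \ref{span} applied to $P_0\sigma$ gives $\|P_*P_0\sigma\|^2\lesssim(1+|I_z|)/D$. As $\zeta_z\in\Hil_0\otimes\Hil_0$, we obtain from \eqref{eq:zeta} that
\[
|\gen{\zeta_z,\sigma}|\le\|\zeta_z\|\,\|P_*P_0\sigma\|+\|(1-P_*)\zeta_z\|\lesssim(1+|I_z|)^{1/2}/D .
\]
Take the supremum over $\sigma$, square, and average over $z$. This shows that the indices outside $I_z$ also contribute $\lesssim D^{-2}$ to \eqref{eq:goal}.
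\end{proof}

\subsection{Proof of Theorem \ref{finite}}

Only the permutation cases remain. By Lemma \ref{reduce}, we may assume that $\phi$ and $\psi$ have expansions \eqref{eq:svd} in small representations $\pi,\pi'\subseteq\Hil_0$, with data $(t_j,u_j,v_j)$ and $(t_l',u_l',v_l')$. Then $Q(\phi,\psi)=\E_z\|\Phi_z\|_2^2$, where
\begin{align*}
\Phi_z(a)&:=\E_g\,b_z(g)\phi(ag)\psi(azg)=\sqrt{d_\pi d_{\pi'}}\sum_{j,l}\sqrt{t_jt_l'}\,\gen{a\xi_{jl},v_j\otimes v_l'},\\
\xi_{jl}&:=(1\otimes z)\,\E_g\,b_z(g)\,gu_j\otimes gu_l' .
\end{align*}
Split $\pi\otimes\pi'$ into $\lesssim1$ orthogonal irreducible summands, using \eqref{eq:mult}. The vectors $v_j\otimes v_l'$ are orthonormal. So, by Schur orthogonality, a summand of dimension $d$ with projection $\Pi$ contributes to $\Phi_z$ a function of squared norm at most
\[
\frac{d_\pi d_{\pi'}}{d}\sum_{j,l}t_jt_l'\,\|\Pi\xi_{jl}\|^2 .
\]
The trivial summands together contribute the constant $\E_a\Phi_z(a)$. Fact \ref{gap} therefore gives
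\[
\|\Phi_z\|_2^2\lesssim|\E_a\Phi_z(a)|^2+\sum_{j,l}t_jt_l'\big(D\|P_*\xi_{jl}\|^2+\|\xi_{jl}\|^2\big).
\]
By Lemma \ref{twist}, the sum has average $\lesssim1/D$ over $z$. By Lemma \ref{schur},
\[
\E_z|\E_a\Phi_z(a)|^2\le\E_g\E_z|\E_a\phi(a)\psi(ag^{-1}zg)|^2\le1/D .
\]
Hence $Q(\phi,\psi)\lesssim1/D$. \qed

\section{Lower bounds}\label{sec:lower}

\subsection{A lower bound for every group}

\begin{prop}
For every $G$, we have $\delta(G)\ge cD^{-1/2}-D^{-1}$.
\end{prop}
\begin{proof}
View a nontrivial irreducible representation of dimension $D$ as an orthogonal representation on $\mathbb R^d$, with $d=2D$. Fix a unit vector $u$, put $t:=d^{-1/2}$, and let $v,w$ be independent standard Gaussian vectors. Take $f_3=1$ and
\[
f_0(g):=\sin(t\gen{v,gw}),\qquad f_1(x):=\sin\gen{v,xu},\qquad f_2(x):=\sin\gen{w,xu}.
\]
For all $v,w$,
\[
\delta(G)\ge\E_{g,x}f_0(g)f_1(x)f_2(g^{-1}x)-|\E f_1|\,|\E f_2| .
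\]
By rotation invariance, the first term has the same expected value as the product $\sin(t\gen{v,w})\sin v_1\sin w_1$. This Gaussian integral equals
\[
(1+t^2)^{-d/2}\exp\Big(\frac{-1}{1+t^2}\Big)\sin\frac{t}{1+t^2}\ge cD^{-1/2}.
\]
The expected value of the second term is at most that of $(\E f_1)^2$, which equals $\exp(-1)\,\E_x\sinh\gen{xu,u}$. This is at most $1/D$, because $\gen{xu,u}$ has mean $0$ and mean square at most $1/D$, and $|\sinh s-s|\le s^2$ for $|s|\le1$.
\end{proof}

\subsection{Double recurrence can be slower than mixing}

Let $q$ be a large power of $2$ and let $n:=3q$. Let $G:=\Sp_{2n}(q)$ act on $V=\F_q^{2n}$, with symplectic form $[\cdot,\cdot]$. By \cite{TZ},
\[
D=\frac{(q^n-1)(q^n-q)}{2(q+1)},
\]
which has order $q^{2n-1}$. So Theorem \ref{main}(d) amounts to the following.

\begin{theorem}\label{counter}
For this group, $\delta(G)\ge cq^{1-n}$.
\end{theorem}

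\begin{idea}
For suitable functions, the error on a conjugacy class is $q^{-n}$ times a character sum of length $q-1$. Square-root cancellation in this sum would give the order $D^{-1/2}$. However, the character can be chosen separately on each class, and in large rank there are enough characters to avoid the cancellation.
\end{idea}

Call a monic polynomial of degree $n$ over $\F_q$ \emph{admissible} if it is squarefree, has no root in $\F_q$, and has an irreducible factor of degree greater than $n/2$. For such a polynomial $h$, write
\[
R:=\F_q[T]/(h)=E_1\times\dots\times E_k,
\]
where the $E_i$ are fields and $E_1$ is the largest. Note that $k\le n/2$ and $|E_i|\ge q^2$. Let $\theta\in R$ be the class of $T$. Then $\theta+b$ is a unit for every $b\in\F_q$.

Identify $V$ with $R^2$, equipped with the symplectic form $\Tr_{R/\F_q}\det(x,y)$, and put
\[
z_h:=\begin{pmatrix}0&1\\1&\theta\end{pmatrix}\in G,\qquad N(x):=\det(x,z_hx)=x_1^2+\theta x_1x_2+x_2^2 .
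\]
The form $N$ is nondegenerate over each $E_i$. If $M$ is $R$-linear and commutes with $z_h$, then
\begin{equation}\label{eq:norm}
N(Mx)=(\det M)\,N(x).
\end{equation}

\begin{lemma}[Many classes]\label{classes}
The centralizer of $z_h$ preserves $N$. The conjugacy classes of the $z_h$ are distinct, and their union has measure at least $1/64$.
\end{lemma}
\begin{proof}
We have $z_h+z_h^{-1}=\theta$, whose minimal polynomial is $h$. So the classes are distinct, and every element of the centralizer is $R$-linear. Being symplectic, such an element has determinant $1$, so it preserves $N$. It is determined by the image of $(1,0)$, which satisfies $N=1$. Thus the centralizer has order at most $\prod_i(|E_i|+1)\le2q^n$, and each class has measure at least $q^{-n}/2$.

To count admissible polynomials, let $3q/2<m\le2q$. There are at least $q^m/(4q)$ monic irreducibles of degree $m$. Since $n-m\ge q$, a proportion $(1-1/q)^q$ of the monic polynomials of degree $n-m$ have no root, while a proportion $1/q$ are not squarefree. So at least $q^{n-m}/4$ are squarefree and have no root. Multiplying, and summing over the $q/2$ values of $m$, we find at least $q^n/32$ admissible polynomials.
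\end{proof}

Fix a nontrivial character $\eta$ of $\F_q^\times$ and a nontrivial additive character $e$ of $\F_q$. All multiplicative characters are extended by zero to non-units.

\begin{lemma}[A large character sum]\label{riesz}
There is a character $\chi$ of $R^\times$ that is nontrivial on every $E_i^\times$, restricts to $\cl\eta$ on $\F_q^\times$, and satisfies
\[
\Big|\sum_{u\in\F_q^\times}\chi(\theta+u+u^{-1})\Big|\ge\frac{q-1}2 .
\]
\end{lemma}
\begin{proof}
For $i\ge2$, fix a nontrivial character $\chi_i$ of $E_i^\times$ that is trivial on $\F_q^\times$. Let $\chi_1$ be a uniformly random extension of $\cl\eta$ to $E_1^\times$, and let $\chi:=\prod_i\chi_i$. Put $Y_b:=\chi(\theta+b)$, where $b$ runs over the $q/2$ values of $u+u^{-1}$.

Suppose that the integers $k_b\in[-2,2]$ are not all zero. The image of $\prod_b(\theta+b)^{k_b}$ in $E_1$ does not lie in $\F_q$, since otherwise the image of $\theta$ would have degree at most $q$. Hence $\prod_bY_b^{k_b}$ has expectation zero.

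We now use the classical Riesz product $\prod_b(1+\operatorname{Re}Y_b)$. By the above it is a probability density, and under it each $\operatorname{Re}Y_b$ has expectation $1/2$. So the real part of our sum is at least $(q-1)/2$ for some $\chi$.
\end{proof}

\begin{lemma}[Gauss sums]\label{gauss}
For $\chi$ as in Lemma \ref{riesz}, there is $\omega$ with $|\omega|=1$ such that
\[
\E_{x\in V}\,e([y,x])\,\chi(N(x))=\omega\,q^{-n}\,\cl\chi(N(y))\qquad\text{for all }y\in V.
\]
\end{lemma}
\begin{proof}
Both sides factor over the fields $E_i$, so consider one of them, $E$. Put $e_E:=e\circ\Tr_{E/\F_q}$ and $\tau(\chi):=\sum_\lambda\chi(\lambda)e_E(\lambda)$. Then $|\tau(\chi)|=|E|^{1/2}$, and
\[
\chi(N(x))=\tau(\cl\chi)^{-1}\sum_{\lambda\ne0}\cl\chi(\lambda)\,e_E(\lambda N(x)).
\]
In characteristic $2$,
\[
\lambda N(x)+\det(y,x)=\lambda N\Big(x+\frac{y}{\lambda\theta}\Big)+\frac{N(y)}{\lambda\theta^2}.
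\]
Also $\E_{x\in E^2}\,e_E(\lambda N(x))=\pm|E|^{-1}$, and the sign does not depend on $\lambda\neq0$, as $\lambda$ is a square. Summing over $\lambda$ gives $\pm|E|^{-1}\tau(\chi)\tau(\cl\chi)^{-1}\,\cl\chi(N(y)/\theta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For each admissible $h$, choose $\chi$ by Lemma \ref{riesz}, and set
\[
\alpha(gz_hg^{-1},gx):=\chi(N(x))\qquad(g\in G,\ x\in V).
\]
Put $\alpha(z,\cdot):=0$ for $z$ in any other class. By Lemma \ref{classes}, $\alpha$ is a well-defined $G$-invariant function on $G\times V$. The function
\[
H(z,y):=\E_{x\in V}\,\eta([y,x])\,\eta([y,zx])\,\alpha(z,x)
\]
is then $G$-invariant too. Put $\beta:=\cl H/|H|$ where $H\ne0$, and $\beta:=0$ elsewhere. Fix a nonzero $p\in V$, and define
\[
f_0(g)=f_2(g):=\eta([p,gp]),\qquad f_1(z):=\alpha(z,p),\qquad f_3(z):=\beta(z,p).
\]
These functions are bounded by $1$, and $\E f_2=0$. Writing $y=gp$, and using that the form is symmetric in characteristic $2$, we obtain
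\begin{align*}
\delta(G)&\ge\big|\E_{g,z}\,f_0(g)f_1(z)f_2(g^{-1}z)f_3(g^{-1}zg)\big|\\
&=\big|\E_z\E_{y\ne0}\,\eta([y,p])\,\eta([y,zp])\,\alpha(z,p)\,\beta(z,y)\big|\\
\why{invariance}&=\big|\E_z\E_{x,y\ne0}\,\eta([y,x])\,\eta([y,zx])\,\alpha(z,x)\,\beta(z,y)\big|\\
&\ge\E_z\E_{y\in V}|H(z,y)| .
\end{align*}

Now let $z=z_h$. Expand both copies of $\eta$ in additive characters, and apply Lemma \ref{gauss}. Since $\det(s+tz^{-1})=st\,(\theta+s/t+t/s)$ and $\chi=\cl\eta$ on $\F_q^\times$, we get
\begin{align*}
|H(z,y)|&=q^{-n-1}\Big|\sum_{s,t\in\F_q^\times}\cl\eta(st)\,\cl\chi\big(N((s+tz^{-1})y)\big)\Big|\\
\why{by \eqref{eq:norm}}&=q^{-n-1}(q-1)\,|\chi(N(y))|\,\Big|\sum_{u\in\F_q^\times}\chi(\theta+u+u^{-1})\Big|\\
\why{Lemma \ref{riesz}}&\ge\tfrac12\,q^{-n-1}(q-1)^2\,|\chi(N(y))| .
\end{align*}
The form $N$ has at most $2|E_i|$ zeros in $E_i^2$. So $N(y)$ is a unit for a proportion at least $1-n/q^2\ge1/2$ of all $y$. Together with Lemma \ref{classes}, this gives $\delta(G)\ge2^{-8}(q-1)^2q^{-n-1}$.
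\end{proof}

\end{document}
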